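\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\NS}{NS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Exceptional bases of rank one elements]{Exceptional bases of rank one elements in surface-like pseudolattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Perling and Kuznetsov that an exceptional basis of a geometric surface-like pseudolattice of zero defect can be mutated to a basis of elements of rank one.
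The theorem comes out as the equality case of an elementary inequality for a cycle of vectors in a real quadratic space.
\end{abstract}

\maketitle

\section{Introduction}

Markus Perling~\cite{Pe} discovered that on a numerically rational surface mutations can bring all ranks in a numerically exceptional collection of maximal length to~$1$.
Alexander Kuznetsov~\cite{K} simplified the argument and extended the statement to \emph{surface-like pseudolattices}, which are bilinear forms modelled on the Euler form of a surface (a close formalism appears in~\cite{dTVdB}).
His main result, \cite[Theorem~5.9]{K}, says that every exceptional basis of a geometric surface-like pseudolattice of zero defect can be transformed, by mutations and changes of signs, into a basis of elements of rank~$1$.
The goal of this note is a simpler proof of this result, which is Theorem~\ref{theorem:main} below.

The proof in~\cite{K}, like Perling's, goes through a classification of minimal models.
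One minimizes the sum of the squares of the ranks, contracts the elements of rank zero, and builds a plane fan from the others by Gale duality.
A study of this fan and of the convex hull of its generators shows that three or four elements remain.
The first case is settled by the theory of the equations $x^2+y^2+z^2=\gamma xyz$, and the second by integrality and parity arguments in unimodular lattices of rank~$2$.
The later papers~\cite{HT,Kr,NVdB} use or refine these results and methods; we do not know of a different proof in the literature.

We do without the fan and without the classification, thanks to two observations.
First, the information needed from the fan is that at least three of certain numbers $g_i$ are positive.
This follows at once from the signature, because otherwise a sum of squares identity makes the intersection form negative definite on too large a subspace (Lemma~\ref{lemma:three}).
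Second, the defect of a basis with minimal ranks is a sum of nonpositive terms, so zero defect is an extremal case.
It is therefore enough to prove an inequality between real numbers and to see when it is an equality (Proposition~\ref{proposition:inequality}).
No Diophantine equation has to be solved, and the whole argument uses only linear algebra.

Several ingredients are not ours.
The vectors $\lambda_i$ below are the toric system of Hille and Perling~\cite{HP,Pe}.
Lowering the ranks by mutations (Lemma~\ref{lemma:pair}), the use of the signature for two orthogonal vectors $\lambda_i$, and the handling of elements of rank zero all come from~\cite{Pe,K}.
The identity in Lemma~\ref{lemma:three} is the one behind Zariski's lemma on fibres~\cite[Lemma~III.8.2]{BHPV}, and the estimate~\eqref{eq:triangle} is a real version of the classical estimate for minimal solutions of equations of Markov type.
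Everything we use is proved here.

Section~\ref{section:pseudolattices} contains the definitions and Section~\ref{section:cycles} the inequality.
In Section~\ref{section:bases} we deduce the theorem.
Its last subsection, which the main proof does not need, shows that the same method also gives the result of~\cite{K} for arbitrary defect.

\section{Pseudolattices and mutations}\label{section:pseudolattices}

\subsection{Surface-like pseudolattices}

Our terminology is that of~\cite{K}.
Let $\GG$ be a free abelian group of rank $n$ with a nondegenerate, not necessarily symmetric, bilinear form $\chi \colon \GG \times \GG \to \ZZ$.

\begin{definition}
We call $\GG$ a {\sf surface-like pseudolattice} if it comes with a primitive element $\bp$ such that $\chi(\bp,\bp)=0$, the linear forms $\chi(\bp,-)$ and $\chi(-,\bp)$ are equal, and $\chi$ is symmetric on their kernel~$\bp^\perp$.
The {\sf rank} of $v \in \GG$ is $\br(v) := \chi(\bp,v) = \chi(v,\bp)$.
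\end{definition}

The {\sf Neron--Severi lattice} is the group $\NS(\GG) := \bp^\perp/\ZZ\bp$, of rank $n-2$, with the symmetric form
\begin{equation*}
D \cdot D' := -\chi(D,D').
\end{equation*}
We extend all forms to real coefficients and write a vector of rank zero and its class in $\NS(\GG)_\RR$ with the same letter.
Throughout the note we assume that \emph{$\NS(\GG)$ has signature $(1,n-3)$}.

The {\sf canonical class} is the unique $K \in \NS(\GG)_\QQ$ satisfying
\begin{equation}\label{eq:canonical}
\chi(v,w) - \chi(w,v) = -K \cdot (\br(v)w - \br(w)v)
\qquad\text{for all $v,w \in \GG$.}
\end{equation}
To construct it, take $u \in \GG_\QQ$ of rank~$1$ and let $K$ represent the linear form $D \mapsto \chi(D,u) - \chi(u,D)$ on $\NS(\GG)$; then~\eqref{eq:canonical} follows from $\GG_\QQ = \QQ u \oplus \bp^\perp_\QQ$.

\begin{definition}
A surface-like pseudolattice with $\NS(\GG)$ of signature $(1,n-3)$ is {\sf geometric} if $K \in \NS(\GG)$ and $K \cdot D \equiv D^2 \pmod 2$ for all $D \in \NS(\GG)$.
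The {\sf defect} of $\GG$ is $\delta(\GG) := K^2 + n - 12$.
\end{definition}

\subsection{Exceptional bases}

An ordered basis $(v_1,\dots,v_n)$ of $\GG$ is {\sf exceptional} if $\chi(v_i,v_i) = 1$ for all $i$ and $\chi(v_i,v_j) = 0$ for $i > j$.
A left or right {\sf mutation} replaces two consecutive elements $(e,f)$ of the basis by
\begin{equation}\label{eq:mutation}
(f - ce,\ e)
\qquad\text{or}\qquad
(f,\ e - cf),
\qquad\text{where $c = \chi(e,f)$.}
\end{equation}
The result is again an exceptional basis.
Two exceptional bases are {\sf equivalent} if they are connected by mutations and changes of signs of elements.

\begin{remark}
Changes of signs correspond to shifts in the derived category.
They are used in the proof of~\cite[Theorem~5.9]{K} as well, and they cannot be avoided.
Indeed, for the basis $(-[\cO],[\cO(1)],[\cO(2)])$ on $\PP^2$ the Gram matrix is the identity modulo~$3$, so mutations only permute the ranks modulo~$3$.
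\end{remark}

An exceptional basis is {\sf norm-minimal} if it minimizes $\sum \br(v_i)^2$ in its equivalence class.
Every class contains such a basis, since this sum is a nonnegative integer.

\begin{lemma}[cf.~{\cite[Lemma~4.21]{K}}]\label{lemma:pair}
Let $(e,f)$ be consecutive elements of a norm-minimal basis, with positive ranks $a$ and $b$.
If $c = \chi(e,f)$ is positive, then $c/(ab) \ge 2\max(a^{-2},b^{-2})$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mutation} and minimality, $|b - ca| \ge b$ and $|a - cb| \ge a$.
For $c > 0$ this means that $ca \ge 2b$ and $cb \ge 2a$.
\end{proof}

\section{Cycles of vectors}\label{section:cycles}

In this section $V$ is a real vector space with a symmetric bilinear form of signature $(1,m-3)$, where $m \ge 3$.
Indices are taken modulo $m$.

\begin{definition}\label{def:cycle}
Vectors $\lambda_1,\dots,\lambda_m \in V$ form a {\sf cycle} if
\begin{equation*}
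t_i := \lambda_{i-1} \cdot \lambda_i > 0
\qquad\text{and}\qquad
\lambda_i \cdot \lambda_j = 0 \quad\text{for $j \notin \{i-1,i,i+1\}$.}
\end{equation*}
For a cycle we put
\begin{equation*}
\Lambda := \lambda_1 + \dots + \lambda_m,
\qquad
g_i := \Lambda \cdot \lambda_i = \lambda_i^2 + t_i + t_{i+1}.
\end{equation*}
The cycle is {\sf reduced} if $g_i > 0$ implies $g_i \ge 2\max(t_i,t_{i+1})$, or equivalently,
\begin{equation}\label{eq:reduced}
g_i > 0 \quad\Longrightarrow\quad \lambda_i^2 \ge |t_i - t_{i+1}|.
\end{equation}
\end{definition}

\begin{lemma}\label{lemma:three}
In any cycle at least three of the numbers $g_i$ are positive.
\end{lemma}
\begin{proof}
For real $y_1,\dots,y_m$ we have
\begin{equation*}
\Big(\sum y_i\lambda_i\Big)^2
= \sum \lambda_i^2 y_i^2 + 2\sum t_i y_{i-1}y_i
= \sum g_i y_i^2 - \sum t_i (y_i - y_{i-1})^2.
\end{equation*}
Suppose that $g_i \le 0$ for all $i$ other than two indices $a \ne b$.
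On the subspace $y_a = y_b = 0$ the right side is nonpositive, and it can vanish only if all $y_i$ are equal, hence zero.
So $V$ contains a negative definite subspace of dimension $m-2$, contrary to its signature.
\end{proof}

We will also use the following standard property of $V$.
\begin{itemize}
\item[$(*)$] If $\alpha \ne 0$, $\alpha^2 \ge 0$ and $\alpha \cdot \beta = 0$, then $\beta^2 \le 0$, and $\beta^2 = 0$ only if $\beta \in \RR\alpha$.
\end{itemize}
It holds because a plane in $V$ meets a negative definite hyperplane in a nonzero vector, and so cannot be positive semidefinite.

\begin{proposition}\label{proposition:inequality}
For a reduced cycle with all $t_i \le 1$ we have $m \le 4$ and
\begin{equation*}
\Lambda^2 \le 12 - m.
\end{equation*}
If equality holds, then all $t_i$ are equal to $1$.
\end{proposition}
\begin{proof}
Let $m = 3$.
Then $V$ is $\RR$ with the usual product.
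The numbers $\lambda_i$ have positive pairwise products, so we may take them positive.
Then all $g_i$ are positive, and~\eqref{eq:reduced} divided by $\lambda_i$ is the triangle inequality $\lambda_i \ge |\lambda_{i-1} - \lambda_{i+1}|$.
Denote the three numbers by $u \ge v \ge w$.
Since $u \le v + w \le 2v$, we get
\begin{equation}\label{eq:triangle}
\Lambda^2 \le (u + 2v)^2 = 9uv - (u - v)(4v - u) \le 9uv,
\end{equation}
with $\Lambda^2 = 9uv$ only if $u = v = w$.
As $uv$ is one of the $t_i$, this proves the claim.

Let $m \ge 4$.
By Lemma~\ref{lemma:three} there are two distinct non-adjacent indices $i$, $j$ with $g_i, g_j > 0$.
The vectors $\lambda_i$ and $\lambda_j$ are nonzero and orthogonal, and have nonnegative squares by~\eqref{eq:reduced}.
By~$(*)$ they are proportional and isotropic.
Hence $\lambda_{i \pm 1} \cdot \lambda_j \ne 0$, so both neighbours of $i$ are neighbours of $j$, and $m = 4$.

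Shift the indices so that $i = 1$.
From $\lambda_1^2 = 0$ and~\eqref{eq:reduced} we get $t_1 = t_2$, that is, $\lambda_1 \cdot (\lambda_2 - \lambda_4) = 0$.
Now~$(*)$ gives $\lambda_2^2 + \lambda_4^2 = (\lambda_2 - \lambda_4)^2 \le 0$.
Therefore
\begin{equation*}
\Lambda^2 = \sum \lambda_i^2 + 2\sum t_i \le 2\sum t_i \le 8,
\end{equation*}
and equality forces all $t_i$ to be $1$.
\end{proof}

\section{Norm-minimal bases}\label{section:bases}

\subsection{The cycle of a norm-minimal basis}

Suppose we are given an exceptional basis of $\GG$, and pass to an equivalent norm-minimal one.
If $(e,z)$ are consecutive elements and $\br(z) = 0$, the right mutation $(z, e - cz)$ just swaps the two ranks.
After such mutations and changes of signs we have a norm-minimal basis
\begin{equation}\label{eq:basis}
(z_1,\dots,z_k,e_1,\dots,e_m),
\qquad
\br(z_j) = 0,
\qquad
r_i := \br(e_i) > 0.
\end{equation}
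As $\chi$ is symmetric on $\bp^\perp$, the vectors $z_j$ are pairwise $\chi$-orthogonal in both orders.
So in $\NS(\GG)$ they are pairwise orthogonal with $z_j^2 = -1$.
It follows that $k \le n-3$, i.e., $m \ge 3$, and that their orthogonal complement $V \subset \NS(\GG)_\RR$ has signature $(1,m-3)$.

Move $e_1$ past $e_2,\dots,e_m$ by right mutations.
This gives an exceptional basis
\begin{equation}\label{eq:rotated}
(z_1,\dots,z_k,e_2,\dots,e_m,e_{m+1}),
\qquad
e_{m+1} \in e_1 + \langle e_2,\dots,e_m \rangle.
\end{equation}
We have $\chi(e_{m+1},e_1) = 1$ and $\chi(e_{m+1},e_i) = 0$ for $2 \le i \le m$.
Thus $\chi(e_{m+1},v) = \chi(v,e_1)$ for every $v \in \langle e_1,\dots,e_m \rangle$.
This applies to $v = \bp$, because the coefficient of $z_j$ in the expansion of $\bp$ in the basis~\eqref{eq:basis} is $\chi(\bp,z_j) = 0$.
Hence $r_{m+1} := \br(e_{m+1})$ equals $r_1$, and the basis~\eqref{eq:rotated} is norm-minimal too.

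The vectors $x_i := e_i/r_i$ have rank $1$, so their differences
\begin{equation*}
\lambda_i := x_{i+1} - x_i, \qquad 1 \le i \le m,
\end{equation*}
define classes in $\NS(\GG)_\RR$.
These classes lie in $V$, since $\chi(x_i,z_j) = 0$.

\begin{lemma}\label{lemma:cycle}
The classes $\lambda_i$ form a reduced cycle in $V$ with $t_i = r_i^{-2}$ and
\begin{equation}\label{eq:g}
g_i = \frac{\chi(e_i,e_{i+1})}{r_ir_{i+1}} = -K \cdot \lambda_i.
\end{equation}
Moreover, with $d_j := K \cdot z_j$ we have
\begin{equation}\label{eq:defect}
\delta(\GG) = (\Lambda^2 + m - 12) + \sum_{j=1}^k (1 - d_j^2).
\end{equation}
\end{lemma}
\begin{proof}
For $1 \le j \le i \le m+1$ the number $\chi(x_i,x_j)$ equals $r_i^{-2}$ if $j = i$ or $(i,j) = (m+1,1)$, and is zero otherwise.
So for $1 \le j < i \le m$ we get
\begin{equation*}
\lambda_i \cdot \lambda_j = -\chi(x_{i+1} - x_i,\, x_{j+1} - x_j) =
\begin{cases}
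r_i^{-2} & \text{if $i = j+1$,}\\
r_1^{-2} & \text{if $(i,j) = (m,1)$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
Thus the $\lambda_i$ form a cycle with $t_i = r_i^{-2}$.
In the same way $\lambda_i^2 = \chi(x_i,x_{i+1}) - t_i - t_{i+1}$, so $g_i = \chi(x_i,x_{i+1})$.
By~\eqref{eq:canonical} this equals $-K \cdot \lambda_i$, which proves~\eqref{eq:g}.
Each pair $(e_i,e_{i+1})$ is consecutive in~\eqref{eq:basis} or in~\eqref{eq:rotated}, so the cycle is reduced by Lemma~\ref{lemma:pair}.

The $n-1$ vectors $z_1,\dots,z_k,\lambda_1,\dots,\lambda_{m-1}$ are linearly independent in $\GG_\RR$ and have rank zero, so their classes span $\NS(\GG)_\RR$.
By~\eqref{eq:g} the class $K + \Lambda + \sum d_jz_j$ is orthogonal to all of them, hence is zero.
Therefore $K^2 = \Lambda^2 - \sum d_j^2$, and~\eqref{eq:defect} follows from $n = m + k$.
\end{proof}

\subsection{The main theorem}

It remains to put the pieces together.

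\begin{theorem}[{\cite[Theorem~5.9]{K}}, cf.~\cite{Pe}]\label{theorem:main}
Let $\GG$ be a geometric surface-like pseudolattice with $\delta(\GG) = 0$.
Then every exceptional basis of $\GG$ is equivalent to one in which all elements have rank~$1$.
\end{theorem}
\begin{proof}
We may assume that the basis is~\eqref{eq:basis}.
Each $d_j$ is an odd integer, since $K \cdot z_j \equiv z_j^2 = -1 \pmod 2$.
Also $t_i = r_i^{-2} \le 1$, so Proposition~\ref{proposition:inequality} applies.
Hence every summand on the right side of~\eqref{eq:defect} is nonpositive.
As $\delta(\GG) = 0$, they all vanish.
So $d_j = \pm 1$ for all $j$, and $r_i = 1$ for all $i$ by the equality case of Proposition~\ref{proposition:inequality}.

By~\eqref{eq:canonical} we have $\chi(z_j,e_1) = K \cdot z_j = d_j$.
Applying right mutations to the pairs $(z_k,e_1),\dots,(z_1,e_1)$ in turn, we reach the basis
\begin{equation*}
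(e_1,\ z_1 - d_1e_1,\ \dots,\ z_k - d_ke_1,\ e_2,\ \dots,\ e_m).
\end{equation*}
All its ranks are $\pm 1$, and changes of signs make them equal to $1$.
\end{proof}

\subsection{Arbitrary defect}

In place of the condition on the defect, one can use the integrality of $\chi$ to find the ranks $r_i$.
This recovers~\cite[Theorem~5.8]{K}, without the parity condition on $K$.

\begin{proposition}
Let $\GG$ be a surface-like pseudolattice with $\NS(\GG)$ of signature $(1,n-3)$.
Every exceptional basis of $\GG$ is equivalent to one with three or four elements of rank $1$ and all the others of rank $0$.
\end{proposition}
\begin{proof}
Consider the basis~\eqref{eq:basis}; we know that $m \in \{3,4\}$.
It suffices to show that all $r_i$ are equal to one number $r$.
Indeed, then $\chi(\bp/r,-)$ is integral on $\GG$.
The Gram matrix of $\chi$ has determinant $1$, so $\bp/r \in \GG$, and $r = 1$ because $\bp$ is primitive.
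We keep the notation of the proof of Proposition~\ref{proposition:inequality}.

Let $m = 3$ and choose $i$ with $\lambda_i = w$.
By~\eqref{eq:g},
\begin{equation*}
\chi(e_i,e_{i+1}) = \frac{g_i}{\sqrt{t_it_{i+1}}} = \frac{u+v+w}{\sqrt{uv}}.
\end{equation*}
This integer is greater than $2$, and is at most $3$ by~\eqref{eq:triangle}.
So it equals $3$, whence $u = v = w$ and the ranks coincide.

Let $m = 4$.
Replacing~\eqref{eq:basis} by~\eqref{eq:rotated} if necessary, we have $\lambda_1^2 = \lambda_3^2 = 0$.
Then $g_1, g_3 > 0$, and~\eqref{eq:reduced} gives $t_1 = t_2$ and $t_3 = t_4$.
Thus $g_1 = 2t_1$, $g_3 = 2t_3$ and $\chi(e_1,e_2) = \chi(e_3,e_4) = 2$.
Up to signs, the two mutations of $(e_1,e_2)$ add $\pm(e_2 - e_1)$ to both elements.
They keep the ranks, hence norm-minimality, and they change $g_2 = -K \cdot \lambda_2$ by $\mp 2t_1$.
Iterating them we achieve $0 < g_2 \le 2t_1$, and then Lemma~\ref{lemma:pair} for the new pair $(e_2,e_3)$ gives $t_3 \le t_1$.
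Mutating $(e_3,e_4)$ instead changes $g_2$ by multiples of $2t_3$ and gives $t_2 \le t_3$.
So all $t_i$ are equal.
\end{proof}

\end{document}
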